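# Polyhedral Monge–Ampère singularities from the volume of sections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mooney and Rakshit proved that for every convex polytope in $\mathbb R^n$ there is an entire solution of $\det D^2u=1+\sum a_q\delta_q$, with masses at the vertices, that is singular exactly on the faces of dimension less than $n/2$. We give a short proof that uses no singular Pogorelov-type barriers and no exterior regularity theorem. Both sides of the threshold $n/2$ come from one elementary fact: a section of depth $h$ has volume comparable to $h^{n/2}$.

## 1. Introduction

For a convex function $v$, let $Mv(E)=|\partial v(E)|$ be its Monge–Ampère measure. It equals $\det D^2v\,dx$ where $v$ is $C^2$. Polytopes may have any dimension, and a polytope counts as one of its own faces.

**Theorem.** *Let $n\ge1$ and let $P\subset\mathbb R^n$ be a compact convex polytope with vertex set $\Gamma_0$. Let $\Gamma=\Gamma_{\lceil n/2-1\rceil}$ be the union of its faces of dimension less than $n/2$. There is a convex function $u:\mathbb R^n\to\mathbb R$ such that*

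$$u=0\ \text{ on }\Gamma,\qquad u\in C^\infty(\mathbb R^n\setminus\Gamma),\qquad Mu=dx+\sum_{q\in\Gamma_0}a_q\delta_q$$

*with all $a_q>0$. Moreover, $u$ is not differentiable at any point of $\Gamma$.*

**Previous work.** Jin and Xiong [JX] studied entire solutions with finitely many point masses. Mooney [M2] constructed solutions as in the theorem for $n=3,4$, using free boundary regularity, and conjectured that they exist in all dimensions. Mooney and Rakshit proved the conjecture [MR, Theorem 1.1], and theirs is the simplest proof I know of. Besides classical interior regularity, it uses:

1. an obstacle problem in balls $B_R$, followed by a limit $R\to\infty$;
2. the Pogorelov-type subsolutions $C|x|^{2-2k/n}(1+|y|^2)$ of [C], which are fitted to each $k$-dimensional face and glued to a radial subsolution (a second family gives non-differentiability);
3. the theorem of Caffarelli and Li [CL] on regularity outside a convex set;
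4. Caffarelli's bound [C] on the dimension of a set where a subsolution is affine.

The later related constructions in [JTX1] and [RS] also rest on explicit singular barriers. In the opposite direction, [JTX2] gives a condition on the masses that rules out singularities between them.

**What is new.** The theorem is due to Mooney and Rakshit. The contribution here is a proof that dispenses with items 1–3.

- We take a maximal subsolution directly on $\mathbb R^n$ and consider the sections cut out by affine functions that are nonpositive on $P$. One replacement argument on these sections gives both the equation and smoothness, inside and outside $P$. This replaces items 1 and 3.
- If $k<n/2$, a shallow section has too much volume to stay close to a $k$-dimensional face. Tilting its plane towards a distant point then gives a much deeper section, which is impossible for a suitably chosen plane. This replaces item 2. It also gives $a_q>0$ and non-differentiability.

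Item 4 follows from the same volume estimate, and Step 3 includes Mooney's short proof of it [M1]. All dimensions are treated together.

From [MR] I keep the ideas of raising subsolutions under a constraint on $P$, of shrinking $P$, and of comparing with the radial solution $W$. The depth function $h$ below is the gap between solution and obstacle in the dual formulation of [M2]. The penalized maximum in Step 2 is a standard device, familiar from nondegeneracy lemmas for obstacle problems.

## 2. Standard facts

We use three classical results, all of which are also used in [MR]. For (A) and (B) see [G, Chapter 1] or [F, Chapter 2]. For (C) see [P] and [CY].

**(A) Comparison.** Let $U$ be bounded and open, and let $v,w$ be continuous convex functions on a convex set containing $\overline U$. If $Mv\ge Mw$ in $U$ and $v\le w$ on $\partial U$, then $v\le w$ in $U$.

**(B) Weak continuity.** If convex functions $v_j$ converge locally uniformly to $v$, then $Mv_j\to Mv$ weakly.

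**(C) Affine boundary data.** If $S$ is bounded, open and convex and $\ell$ is affine, there is a convex $w\in C(\overline S)\cap C^\infty(S)$ with $\det D^2w=1$ in $S$ and $w=\ell$ on $\partial S$.

A *section* of a convex function $v:\mathbb R^n\to\mathbb R$ is a nonempty bounded set $S=\{v<\ell\}$ with $\ell$ affine. Its *depth* is $\max(\ell-v)$. The letters $c,C$ denote positive constants depending only on $n$. The following estimate is well known.

**Lemma.** *Let $S$ be a section of $v$ of depth $h$. If $Mv\ge dx$ in $S$, then $|S|\le Ch^{n/2}$. If $Mv=dx$ in $S$, then also $|S|\ge ch^{n/2}$.*

*Proof.* By John's lemma, after a volume-preserving affine map we have $B_\rho\subset S\subset B_{n\rho}$ for some $\rho>0$. If $Mv\ge dx$, then (A) gives $v-\ell\le\frac12(|x|^2-\rho^2)$ in $B_\rho$, so $h\ge\rho^2/2$. If $Mv=dx$, then (A) also gives $v-\ell\ge\frac12(|x|^2-n^2\rho^2)$ in $S$, so $h\le n^2\rho^2/2$. ∎

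## 3. Proof of the theorem

### The construction

For each face $F$, fix a vector $p_F$ with $|p_F|<1$ such that $y\mapsto p_F\cdot y$ attains its maximum over $P$ exactly on $F$. Since $P$ has finitely many vertices, there is $r\in(0,1)$ such that, for every face $F$,

$$|p-p_F|<3r\quad\Longrightarrow\quad |p|<1\ \text{ and }\ \max_{y\in P}p\cdot y\ \text{ is attained at a point of }F. \tag{1}$$

Translating or dilating $P$ does not affect (1). Fix $\tau\in(0,r)$ smaller than a dimensional constant determined in Step 2, and put $\varepsilon=\tau^{n+2}$.

The convex function

$$W(x)=\int_0^{|x|}(1+s^n)^{1/n}\,ds$$

satisfies $\det D^2W=1$ away from $0$, and $W(x)\ge\max\{|x|,|x|^2/2\}$. The theorem is invariant under translations and under the rescaling $u\mapsto\lambda^{-2}u(\lambda\,\cdot)$. So we may assume that

$$0\in P\subset\{W\le\varepsilon\}\subset B_1 .$$

Let $\mathcal A$ be the set of convex functions $v$ on $\mathbb R^n$ with

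$$Mv\ge dx,\qquad W-\varepsilon\le v\le W,\qquad v\le0\ \text{ on }P.$$

It contains $W-\varepsilon$. By Arzelà–Ascoli and (B), it is compact under locally uniform convergence. **Let $u\in\mathcal A$ maximize $\int v\,e^{-|x|}\,dx$.** Then no other member of $\mathcal A$ lies above $u$.

For $p\in\mathbb R^n$ define

$$\ell_p(x)=\min_{y\in P}\,p\cdot(x-y),\qquad S_p=\{u<\ell_p\},\qquad h(p)=\max_{\mathbb R^n}\,(\ell_p-u).$$

The function $\ell_p$ is affine with slope $p$ and is nonpositive on $P$. Since $u$ grows quadratically, $S_p$ is bounded and $h$ is finite and continuous. If $|p|\le1$, then $\ell_p(x)\le p\cdot x\le W(x)\le u(x)+\varepsilon$. Hence

$$h(p)\le\tau^{n+2}\qquad\text{for }|p|\le1. \tag{2}$$

### Step 1. In every $S_p$, the function $u$ is smooth and $\det D^2u=1$.

Suppose $S=S_p$ is nonempty, and let $w$ be given by (C) with boundary values $\ell_p$. By (A) and convexity, $u\le w\le\ell_p$ in $S$. Let $\tilde u$ equal $w$ in $S$ and $u$ elsewhere. Since $\tilde u\ge u$, it suffices to check that $\tilde u\in\mathcal A$, for then $\tilde u=u$.

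The function $\tilde u$ is convex because it has a supporting plane at each point $x$. If $x\notin S$, any supporting plane of $u$ at $x$ will do. If $x\in S$, take the tangent plane $T$ of $w$ at $x$, which lies below $w$ on $\overline S$. The convex function $u-T$ is nonpositive at $x$ and nonnegative on $\partial S$, so it is nonnegative outside $S$.

We have $M\tilde u=dx$ in $S$ and $\partial\tilde u\supset\partial u$ outside $S$, so $M\tilde u\ge dx$. On $P$ we have $\tilde u\le\max\{u,\ell_p\}\le0$. In particular $\tilde u(0)\le W(0)$, so $w\le W$ on the boundary of $S\setminus\{0\}$. Applying (A) in $S\setminus\{0\}$ gives $\tilde u\le W$. Thus $\tilde u\in\mathcal A$.

### Step 2. If $F$ is a face of dimension $k<n/2$ and $|p_0-p_F|<r$, then $u\ge\ell_{p_0}$.

Suppose instead that $h(p_0)>0$. Choose $p$ to maximize

$$h(p)-|p-p_0|^{n+2}\qquad\text{over }|p|\le1 .$$

The maximum is positive. By (2), we can therefore write $h(p)=t^{n+2}$ with $|p-p_0|<t\le\tau$.

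We show that $S_p$ lies close to $F$. Let $x\in S_p$ with $d=\operatorname{dist}(x,F)>0$. Let $e$ be the unit vector pointing to $x$ from its nearest point in $F$, so that $e\cdot(x-y)\ge d$ for all $y\in F$. Tilt the slope to $p'=p+te$. Then $|p'-p_0|<2t<2r$, so (1) applies to $p'$. Hence $|p'|<1$ and, for some $y\in F$,

$$\ell_{p'}(x)=p\cdot(x-y)+te\cdot(x-y)\ \ge\ \ell_p(x)+td\ >\ u(x)+td .$$

By the choice of $p$,

$$td<h(p')\le h(p)+|p'-p_0|^{n+2}\le Ct^{n+2}.$$

So $S_p$ lies within distance $Ct^{n+1}$ of $F$.

Since $F\subset B_1$, it follows that $S_p$ fits in a box with $k$ sides of length $C$ and $n-k$ sides of length $Ct^{n+1}$. Also $n-k\ge(n+1)/2$ and $t<1$. By Step 1 the lower bound of the Lemma applies to $S_p$, and we get

$$c\,t^{n(n+2)/2}\ \le\ |S_p|\ \le\ C\,t^{(n+1)(n-k)}\ \le\ C\,t^{(n+1)^2/2}.$$

As $(n+1)^2=n(n+2)+1$, this says $t\ge(c/C)^2$. Taking $\tau<(c/C)^2$ at the outset gives a contradiction.

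### Step 3. $u<0$ on $P\setminus\Gamma$.

A point $z\in P\setminus\Gamma$ lies in the relative interior of a face $F$ of dimension $k\ge n/2$. Suppose $u(z)=0$. Since $u$ is convex and nonpositive on $F$, it vanishes on $F$.

Take an orthonormal basis $e_1,\dots,e_n$ with $e_1,\dots,e_k$ parallel to $F$. Let $p\in\partial u(z)$ maximize $p\cdot e_n$, and put $v(x)=u(z+x)-p\cdot x\ge0$. The vector $p$ is orthogonal to $F$, and $p\cdot e_n$ is the one-sided derivative of $u$ at $z$ in the direction $e_n$. So, as $t\downarrow0$,

$$v(te_i)=0\quad(i\le k),\qquad v(te_i)=O(t)\quad(i>k),\qquad v(te_n)=o(t).$$

For small $s>0$, the section $\{v<s\}$ of depth $s$ therefore contains a simplex with vertices $0,t_1e_1,\dots,t_ne_n$, where

$$t_i\ge b\quad(i\le k),\qquad t_i\ge bs\quad(i>k),\qquad t_n/s\to\infty\ \text{ as }s\to0,$$

and $b>0$ is independent of $s$. Hence $|\{v<s\}|/s^{n/2}\to\infty$. (The condition on $t_n$ is needed only when $k=n/2$.) This contradicts the upper bound of the Lemma.

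### Step 4. Conclusion.

*Smoothness.* If $x\notin P$, then $\ell_p(x)>0$ for some $p$ by separation, so $x\in S_{\lambda p}$ for large $\lambda$. If $x\in P\setminus\Gamma$, then $x\in S_0$ by Step 3. By Step 1, $u$ is smooth and $\det D^2u=1$ on $\mathbb R^n\setminus\Gamma$.

*Behaviour on $\Gamma$.* Let $F$ be a face of dimension $k<n/2$. The vectors $p\in B_r(p_F)$ orthogonal to $F$ form an $(n-k)$-dimensional disc. For each such $p$, (1) gives $\ell_p=0$ on $F$, and Step 2 gives $u\ge\ell_p$ on $\mathbb R^n$. Since $u\le0$ on $P$, we conclude that $u=0$ on $F$ and that $\partial u(z)$ contains this disc for every $z\in F$. Thus $u$ is not differentiable at any point of $F$. At a vertex $q$ the disc is a full ball, so

$$a_q:=|\partial u(q)|>0 .$$

*The equation.* Each point of $\Gamma\setminus\Gamma_0$ lies in the relative interior of a face of positive dimension on which $u$ vanishes. All subgradients at that point are orthogonal to the face. So $\partial u(\Gamma\setminus\Gamma_0)$ lies in finitely many hyperplanes, and $Mu(\Gamma\setminus\Gamma_0)=0$. Since $|\Gamma|=0$, we obtain

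$$Mu=dx+\sum_{q\in\Gamma_0}a_q\delta_q .\qquad\blacksquare$$

## References

[C] L. A. Caffarelli, *A note on the degeneracy of convex solutions to Monge Ampère equation*, Comm. Partial Differential Equations 18 (1993), 1213–1217.

[CL] L. A. Caffarelli and Y. Y. Li, *An extension to a theorem of Jörgens, Calabi, and Pogorelov*, Comm. Pure Appl. Math. 56 (2003), 549–583.

[CY] S.-Y. Cheng and S.-T. Yau, *On the regularity of the Monge–Ampère equation $\det(\partial^2u/\partial x_i\partial x_j)=F(x,u)$*, Comm. Pure Appl. Math. 30 (1977), 41–68.

[F] A. Figalli, *The Monge–Ampère Equation and Its Applications*, European Mathematical Society, 2017.

[G] C. E. Gutiérrez, *The Monge–Ampère Equation*, Birkhäuser, 2001.

[JTX1] T. Jin, X. Tu and J. Xiong, *On the singular set of the free boundary for a Monge–Ampère obstacle problem*, arXiv:2506.08387.

[JTX2] T. Jin, X. Tu and J. Xiong, *Sharp global Alexandrov estimates and entire solutions of Monge–Ampère equations*, arXiv:2602.06477.

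[JX] T. Jin and J. Xiong, *Solutions of some Monge–Ampère equations with isolated and line singularities*, Adv. Math. 289 (2016); arXiv:1212.4206.

[M1] C. Mooney, *Partial regularity for singular solutions to the Monge–Ampère equation*, Comm. Pure Appl. Math. 68 (2015), 1066–1084.

[M2] C. Mooney, *Solutions to the Monge–Ampère equation with polyhedral and Y-shaped singularities*, J. Geom. Anal. 31 (2021); arXiv:2004.06696.

[MR] C. Mooney and A. Rakshit, *Singular structures in solutions to the Monge–Ampère equation with point masses*, Math. Eng. 5 (2023); arXiv:2204.11365.

[P] A. V. Pogorelov, *The regularity of the generalized solutions of the equation $\det(\partial^2u/\partial x^i\partial x^j)=\varphi(x^1,\dots,x^n)>0$*, Dokl. Akad. Nauk SSSR 200 (1971), 534–537.

[RS] A. Rakshit and A. Sen, *Solutions to Monge–Ampère equations with low codimensional singularities*, arXiv:2605.19142.
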